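\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dx}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Ai}{Ai}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Baik--Rains Limit for the Stationary Totally Asymmetric Simple Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Start the totally asymmetric simple exclusion process from the Bernoulli measure of density $\rho\in(0,1)$. Ferrari and Spohn proved that at distances of order $t^{2/3}$ from the characteristic the height fluctuates on the scale $t^{1/3}$ according to the Baik--Rains distribution, which they expressed through the Airy kernel. We give a short proof of their theorem, including the formula for the limit. The integrated distribution function of the stationary last passage time is written as a finite determinant whose entries are integrals of exponentials over a bounded interval. These entries are regular at the stationary values of the parameters, so no analytic continuation is needed. A row operation leads to two Fredholm determinants, and their limit follows by dominated convergence from a Gaussian bound on one circle.
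\end{abstract}

\section{Height fluctuations and main result}\label{sect1}

In the totally asymmetric simple exclusion process (TASEP) every site $j\in\Z$ holds either a particle, $\eta_j=1$, or a hole, $\eta_j=0$. Each bond $(j,j+1)$ carries an independent Poisson clock of rate one. When it rings, a particle at $j$ and a hole at $j+1$ exchange places, and in all other cases nothing happens. We fix $0<\rho<1$, put $\chi=\rho(1-\rho)$, and let the $\eta_j(0)$ be independent with mean $\rho$. The process is then stationary~\cite{Li85}.

The height function is determined by
\begin{equation}
h_t(0)=2N_t,\qquad h_t(j)-h_t(j-1)=1-2\eta_j(t),
\end{equation}
with $N_t$ the number of jumps across the bond $(0,1)$ up to time $t$. To observe it near the characteristic $j=(1-2\rho)t$, take $w,s\in\R$ and set
\begin{equation}\label{scaling}
\begin{aligned}
J&=\lfloor(1-2\rho)t+2w\chi^{1/3}t^{2/3}\rfloor,\\
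H&=(1-2\chi)t+2w(1-2\rho)\chi^{1/3}t^{2/3}-2s\chi^{2/3}t^{1/3},\\
F_w(s,t)&=\Pb\big(h_t(J)\geq H\big).
\end{aligned}
\end{equation}
Pr\"ahofer and Spohn~\cite{PS02} conjectured that $F_w(s,t)$ tends to a distribution function which Baik and Rains~\cite{BR00} had found for polynuclear growth. Ferrari and Spohn~\cite{FS06} proved the conjecture. Their aim was the space-time covariance of the TASEP, which is proportional to the second difference in $j$ of the variance of $h_t(j)$.

Their formula for the limit involves the shifted Airy kernel and the Tracy--Widom distribution~\cite{TW94},
\begin{equation}
\begin{aligned}
K_{\Ai,s}(x,y)&=\int_{\R_+}\dx\lambda\,\Ai(x+\lambda+s)\Ai(y+\lambda+s),\\
F_{\rm GUE}(s)&=\det(1-K_{\Ai,s}).
\end{aligned}
\end{equation}
All operators and Fredholm determinants are taken on $\R_+$, and $\langle p,q\rangle=\int_{\R_+}pq$. Recall that $K_{\Ai,s}$ is trace class and that $1-K_{\Ai,s}$ is invertible on $L^2(\R_+)$. For $w>0$ let
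\begin{equation}
\begin{aligned}
\widehat\Phi_{w,s}(x)&=\int_{\R_-}\dx z\,e^{w(z+s)}K_{\Ai,s}(z,x),\\
\widehat\Psi_{w,s}(x)&=\int_{\R_-}\dx z\,e^{wz}\Ai(x+z+s),
\end{aligned}
\end{equation}
and\footnote{We refer to the version of~\cite{FS06} dated 28 September 2005. In its introduction the factor $e^{ws}$ is missing from the first term of (\ref{defg}). This is a misprint: the factor is present in Theorem~6.2 and in (A.2) there, which give the formula that is proved.}
\begin{equation}\label{defg}
\begin{aligned}
g(s,w)=e^{-w^3/3}\Big[&\int_{\R_-^2}\dx x\,\dx y\,e^{w(x+y+s)}\Ai(x+y+s)\\
&+\big\langle\widehat\Phi_{w,s},(1-K_{\Ai,s})^{-1}\widehat\Psi_{w,s}\big\rangle\Big].
\end{aligned}
\end{equation}
For $w\leq0$ the integrals over $\R_-$ do not converge absolutely. As in~\cite{FS06}, $g$ is extended so as to be even and continuous in $w$. The proof will show that this extension exists.

\begin{theorem}\label{MainThm}
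For every $w\in\R$,
\begin{equation}\label{defF}
F_w(s)=\frac{\partial}{\partial s}\big(F_{\rm GUE}(s+w^2)\,g(s+w^2,w)\big)
\end{equation}
is a smooth probability distribution function, and $\lim_{t\to\infty}F_w(s,t)=F_w(s)$ for every $s\in\R$.
\end{theorem}

Bounded convergence gives the form in which the result is stated in~\cite[Theorem~1.2]{FS06}.

\begin{corollary}
For $w\in\R$ and $c_1<c_2$,
\begin{equation}
\lim_{t\to\infty}\int_{c_1}^{c_2}\dx s\,F_w(s,t)=\Big[F_{\rm GUE}(s+w^2)\,g(s+w^2,w)\Big]_{s=c_1}^{s=c_2}.
\end{equation}
\end{corollary}

The difficulty is that the stationary last passage model lies just outside the determinantal family, where its corner weight would have rate zero. In~\cite{FS06} the corner is given a positive rate, and a line ensemble yields a rank one perturbation of the Laguerre kernel. The corner weight is removed by a shift argument. Stationarity is then reached by an analytic continuation, in which two diverging terms cancel. The asymptotics uses Johansson's limit theorem~\cite{Jo00}, norm convergence of resolvents, and steepest descent in three regimes.

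Baik, Ferrari, and P\'ech\'e~\cite{BFP10} extended this scheme to several points. Related schemes apply to the ASEP~\cite{Ag18} and the $q$-TASEP~\cite{IS19}. More recently Emrah, Ferrari, and Liu~\cite{EFL25} avoided the shift argument by means of a $2\times2$ matrix kernel, see also~\cite{OZ26} for the half-space. They still use analytic continuation and steepest descent, and they arrive at a different formula for $F_w$. The existence of a limit also follows from results for general initial data~\cite{CFS18,MQR21}, but these do not by themselves give (\ref{defF}).

Our proof sends the rate of the corner to zero \emph{before} any kernel is introduced. At that stage the distribution function is a ratio of two finite determinants. The numerator is regular, and the only singularity is a single entry $1/\e$ in the denominator. The passage to Fredholm determinants is then a partial fraction identity. For the asymptotics we integrate over a circle on which $1+x\leq e^x$ gives a Gaussian bound everywhere. No determinantal process, analytic continuation, or finite size resolvent appears, and no limit theorem is quoted. Besides standard facts on determinants and the Airy function and kernel, we use Burke's theorem and the Robinson--Schensted--Knuth (RSK) correspondence. Both are stated where they are needed.

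Several ingredients come from earlier work. Section~\ref{sect2} follows~\cite{PS02,BCS06}. Proposition~\ref{PropCauchy} is known~\cite{Jo00,BP08}, and inverting a Cauchy matrix is a standard step, see e.g.~\cite{BP08}. Our use of the corner weight is a limiting case of the shift argument of~\cite{BR00,IS04,FS06}. Trading a resolvent for a second Fredholm determinant is a device used by Imamura and Sasamoto~\cite{IS13}. Finally, Proposition~\ref{PropFred} is a version of~\cite[Proposition~5.3]{FS06}, built from the same contour integrals. What we contribute is its derivation through Proposition~\ref{PropFinite} and the short route from there to the limit.

Sections~\ref{sect2} to~\ref{sect4} treat the system of finite size, and Sections~\ref{sect5} and~\ref{sect6} the limit. The appendices match the limit with (\ref{defg}) and derive Proposition~\ref{PropCauchy} from RSK.

\section{Reduction to last passage percolation}\label{sect2}

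\begin{definition}\label{DefG}
Let $a_1,\ldots,a_m,b_1,\ldots,b_n>0$ and $a_0=b_0=0$. Take independent exponential random variables $\xi(i,j)$ of mean one, and set $\omega(0,0)=0$ and $\omega(i,j)=\xi(i,j)/(a_i+b_j)$ for $(i,j)\neq(0,0)$. The stationary last passage time is
\begin{equation}\label{defG}
G=\max_{\pi}\sum_{(i,j)\in\pi}\omega(i,j),
\end{equation}
where $\pi$ ranges over the up/right lattice paths from $(0,0)$ to $(m,n)$. If $a_i=a$ and $b_j=b$ for all $i,j\geq1$, we write $G=G_{a,b}(m,n)$.
\end{definition}

We need Burke's theorem in the following form~\cite[Section~VIII.4]{Li85}, \cite[Section~3.1]{BCS06}. \emph{If the sites to the right of a TASEP particle are initially occupied independently with probability $\rho$, then its jump times form a Poisson process of rate $1-\rho$.} By particle-hole symmetry, a hole with such a configuration to its left jumps at the times of a Poisson process of rate $\rho$.

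\begin{proposition}\label{PropMap}
For $m,n\geq2$,
\begin{equation}\label{sandwich}
\begin{aligned}
\Pb\big(G_{1-\rho,\rho}(m,n)\leq t\big)&\leq\Pb\big(h_t(m-n)\geq m+n\big)\\
&\leq\Pb\big(G_{1-\rho,\rho}(m-1,n-1)\leq t\big).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Modify the initial configuration by putting a hole at $0$ and a particle at $1$. Let $h^*_t$ be the height of the modified process, run with the same clocks. A ring at the bond $(x,x+1)$ replaces $h(x)$ by $\min\{h(x-1),h(x+1)\}+1$. This rule is monotone and commutes with adding constants. Hence the inequalities
\begin{equation}\label{coupling}
h_t-2\leq h^*_t\leq h_t,
\end{equation}
which hold at $t=0$, hold for all $t$.

In the modified process label the particles from right to left and the holes from left to right, giving label $0$ to the particle at $1$ and to the hole at $0$. For $i,j\geq0$ let $T(i,j)$ be the time at which hole $i$ and particle $j$ exchange places, with $T(0,0)=0$. The process can be constructed by giving each pair $(i,j)\in\Z^2$ its own exponential waiting time $\xi(i,j)$, counted from the moment when the exchange becomes possible. Then
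\begin{equation}
T(i,j)=\max\{T(i-1,j),T(i,j-1)\}+\xi(i,j),\qquad i,j\geq1.
\end{equation}
The jump times $T(\cdot,0)$ of particle $0$ depend only on the initial state of the sites $x\geq2$ and on the $\xi(i,j)$ with $j\leq0<i$. The jump times $T(0,\cdot)$ of hole $0$ depend only on the sites $x\leq-1$ and on the $\xi(i,j)$ with $i\leq0<j$. So the two sequences are independent of each other and of $\{\xi(i,j)\}_{i,j\geq1}$. By Burke's theorem they are Poisson with rates $1-\rho$ and $\rho$. Therefore $T(i,j)$ has the law of $G_{1-\rho,\rho}(i,j)$.

At all times $h^*_t(x)+x$ rises from $2i-2$ to $2i$ across hole $i$, and $h^*_t(x)-x$ drops from $2j$ to $2j-2$ across particle $j$. Thus the exchange of these two is the jump which raises $h^*(i-j)$ to $i+j$, and $\{T(i,j)\leq t\}=\{h^*_t(i-j)\geq i+j\}$. Now use (\ref{coupling}).
\end{proof}

With $J,H$ from (\ref{scaling}), choose integers $m,n$ such that $m-n=J$ and $H\leq m+n<H+2$. Since $h_t(J)$ has the parity of $J$, the middle term of (\ref{sandwich}) equals $F_w(s,t)$. We measure time in units of $\sigma=(t/\chi)^{1/3}$ and put
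\begin{equation}
a=(1-\rho)\sigma,\qquad b=\rho\sigma,\qquad u=t/\sigma=ab.
\end{equation}
Then $\{G_{1-\rho,\rho}\leq t\}=\{G_{a,b}\leq u\}$, and (\ref{scaling}) becomes
\begin{equation}
m=\frac{a^2+2wa-s}{a^{-1}+b^{-1}}+\Or(1),\qquad n=\frac{b^2-2wb-s}{a^{-1}+b^{-1}}+\Or(1).
\end{equation}
Consequently, as $t\to\infty$,
\begin{equation}\label{regime}
a,b\to\infty,\quad u-\frac ma-\frac nb\to s,\quad\frac m{a^2}-\frac n{b^2}\to2w,\quad\frac m{a^3}+\frac n{b^3}\to1.
\end{equation}
The same is true for $(m-1,n-1)$. So Theorem~\ref{MainThm} follows from the next statement.

\begin{theorem}\label{ThmLPP}
For every $w\in\R$, (\ref{defF}) defines a smooth probability distribution function. Along any sequence of parameters $(a,b,m,n,u)$ satisfying (\ref{regime}),
\begin{equation}
\Pb\big(G_{a,b}(m,n)\leq u\big)\to F_w(s).
\end{equation}
\end{theorem}

\section{A finite determinant}\label{sect3}

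Our starting point is a known formula for the model in which every weight, including the corner, has a positive rate, see~\cite[Section~2]{BP08}. A proof is recalled in Appendix~\ref{AppRSK}.

\begin{proposition}\label{PropCauchy}
Let $a_0,\ldots,a_N$ be distinct, let $b_0,\ldots,b_N$ be distinct, and assume $a_i+b_j>0$ for all $i,j$. Let $L$ be the last passage time from $(0,0)$ to $(N,N)$ for the weights $\xi(i,j)/(a_i+b_j)$, $0\leq i,j\leq N$. Then for $u>0$
\begin{equation}\label{cauchy}
\Pb(L\leq u)=\frac{\det\big[\int_0^u\dx x\,e^{-(a_i+b_j)x}\big]_{i,j=0}^N}{\det\big[(a_i+b_j)^{-1}\big]_{i,j=0}^N}.
\end{equation}
\end{proposition}

The numerator makes sense also for $a_0=b_0=0$. It then computes $\E(u-G)_+=\int_0^u\dx v\,\Pb(G\leq v)$, as we now show.

\begin{proposition}\label{PropFinite}
In Definition~\ref{DefG} let $m=n=N$, with distinct $a_i$ and distinct $b_j$. Let $Q$ be the Cauchy matrix $[(a_i+b_j)^{-1}]_{i,j=1}^N$, which is invertible. Then for $u>0$
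\begin{equation}\label{finite}
\E(u-G)_+=\frac1{\det Q}\,\det\Big[\int_0^u\dx x\,e^{-a_ix}e^{-b_jx}\Big]_{i,j=0}^N.
\end{equation}
\end{proposition}

\begin{proof}
Apply (\ref{cauchy}) with $a_0=\e$, $b_0=0$, and let $\e\downarrow0$. Every path contains the corner, so $L=\xi(0,0)/\e+G_\e$, where $G_\e\geq0$ is independent of $\xi(0,0)$ and tends to $G$. By bounded convergence
\begin{equation}
\e^{-1}\Pb(L\leq u)=\E\int_0^{(u-G_\e)_+}\dx x\,e^{-\e x}\to\E(u-G)_+.
\end{equation}
In the denominator of (\ref{cauchy}) the $(0,0)$ entry is $1/\e$ and all other entries have finite limits. Hence $\e$ times the denominator tends to $\det Q$.
\end{proof}

\section{Fredholm representation}\label{sect4}

Next we put (\ref{finite}) in a form which does not refer to the size of the matrix. Let $s\in\R$, and let $f,\tilde f$ be continuous functions on $\R_+$ such that
\begin{equation}\label{expbound}
|f(x)|+|\tilde f(x)|\leq Ce^{-cx}
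\end{equation}
for some $C,c>0$. Define
\begin{equation}\label{pieces}
\begin{aligned}
S&=s+\int_0^\infty\dx x\,xf(x),& K(x,y)&=\int_0^\infty\dx\lambda\,f(x+\lambda)\tilde f(\lambda+y),\\
\Psi(x)&=1-\int_x^\infty\dx y\,f(y),& \Phi(y)&=\int_0^\infty\dx\lambda\,\Psi(\lambda)\tilde f(\lambda+y),
\end{aligned}
\end{equation}
and
\begin{equation}\label{defD}
\D(s,f,\tilde f)=(S-1)\det(1-K)+\det(1-K+\Psi\otimes\Phi).
\end{equation}
Here $(\Psi\otimes\Phi)(x,y)=\Psi(x)\Phi(y)$, and the determinants are given by the series
\begin{equation}\label{series}
\det(1-K)=\sum_{k\geq0}\frac{(-1)^k}{k!}\int_{\R_+^k}\dx^kx\,\det[K(x_i,x_j)]_{i,j=1}^k.
\end{equation}

\begin{lemma}\label{LemCont}
Let $f$ and $\tilde f$ converge pointwise along a sequence, with fixed constants in (\ref{expbound}). Then $S-s$ and both determinants in (\ref{defD}) converge to their values for the limit functions. If $s$ converges too, then so does $\D$.
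\end{lemma}

\begin{proof}
The integrals in (\ref{pieces}) converge by dominated convergence. Both kernels in (\ref{defD}) are bounded in modulus by $C'e^{-cy}$, with $C'$ depending only on $C,c$. By Hadamard's inequality the $k$-th integrand in (\ref{series}) is bounded by $k^{k/2}C'^k\prod_je^{-cx_j}$. Since $\sum_kk^{k/2}(C'/c)^k/k!<\infty$, dominated convergence applies again.
\end{proof}

For the parameters of Definition~\ref{DefG} and $u>0$ put
\begin{equation}
R(z)=\frac{\prod_{j=1}^n(1+z/b_j)}{\prod_{i=1}^m(1-z/a_i)},\qquad\mu=R'(0)=\sum_{i=1}^m\frac1{a_i}+\sum_{j=1}^n\frac1{b_j},
\end{equation}
and
\begin{equation}\label{deff}
f(x)=\frac1{2\pi\I}\oint\dx z\,e^{-z(u+x)}R(z),\qquad\tilde f(x)=\frac1{2\pi\I}\oint\dx z\,\frac{e^{-z(u+x)}}{R(-z)}.
\end{equation}
Each contour lies in the open right half-plane and goes \emph{clockwise} around all poles of its integrand. Note that exchanging the $a_i$ with the $b_j$ exchanges $f$ with $\tilde f$.

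\begin{proposition}\label{PropFred}
For all $m,n\geq1$, all positive $a_1,\ldots,a_m,b_1,\ldots,b_n$, and $u>0$,
\begin{equation}\label{fred}
\E(u-G)_+=\D(u-\mu,f,\tilde f).
\end{equation}
\end{proposition}

\begin{proof}
\textit{Distinct parameters, $m=n=N$.} Expand in partial fractions,
\begin{equation}\label{partial}
R(z)=R(\infty)+\sum_{i=1}^N\frac{\alpha_i}{a_i-z},
\end{equation}
and set $\beta_j=1/R'(-b_j)$ for $j\geq1$. Taking residues,
\begin{equation}\label{sums}
f(x)=\sum_{i=1}^N\alpha_ie^{-a_i(u+x)},\qquad\tilde f(x)=\sum_{j=1}^N\beta_je^{-b_j(u+x)}.
\end{equation}
For $0\leq j,k\leq N$ define
\begin{equation}
e_j(x)=e^{-b_jx},\qquad\phi_k(x)=\sum_{i=1}^N\frac{\alpha_i}{a_i+b_k}\,e^{-a_ix}.
\end{equation}
By (\ref{partial}), $\langle\phi_k,e_j\rangle=\sum_i\alpha_i(a_i+b_k)^{-1}(a_i+b_j)^{-1}$ is the difference quotient of $R$ between $-b_k$ and $-b_j$, or the derivative if $k=j$. Since $R(0)=1$ and $R(-b_j)=0$ for $j\geq1$, we get for $j,k\geq1$
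\begin{equation}\label{biorth}
\langle\phi_0,e_0\rangle=\mu,\qquad\langle\phi_0,e_j\rangle=\langle\phi_j,e_0\rangle=\frac1{b_j},\qquad\beta_k\langle\phi_k,e_j\rangle=\delta_{kj}.
\end{equation}

The last identity says that $Q^{-1}=[\beta_k\alpha_i/(a_i+b_k)]_{k,i=1}^N$. In the matrix of (\ref{finite}) subtract $\alpha_i/a_i$ times row $i$ from row $0$, for each $i\geq1$. Then multiply the block of rows $1,\ldots,N$ by $Q^{-1}$ from the left. This absorbs the factor $1/\det Q$ and replaces the functions $e^{-a_ix}$, $0\leq i\leq N$, by $1-\phi_0,\beta_1\phi_1,\ldots,\beta_N\phi_N$. Thus $\E(u-G)_+=\det M$, where $M$ is the new matrix.

To compute $M$, write $\int_0^u=\int_0^\infty-\int_u^\infty$ and use (\ref{biorth}). Observe that $\Psi(x)=1-\phi_0(u+x)$, and let $A(x,y)=f(x+y)$. With $s=u-\mu$ in (\ref{pieces}), we find for $j,k\geq1$
\begin{equation}
\begin{aligned}
M_{00}&=\int_0^u(1-\phi_0)=u-\mu+\sum_{i=1}^N\frac{\alpha_ie^{-a_iu}}{a_i^2}=S,\\
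M_{0j}&=\int_0^u(1-\phi_0)e_j=-\int_u^\infty(1-\phi_0)e_j=-e^{-b_ju}\langle\Psi,e_j\rangle,\\
M_{k0}&=\beta_k\int_0^u\phi_k=\beta_k\Big(\frac1{b_k}-\sum_{i=1}^N\frac{\alpha_ie^{-a_iu}}{a_i(a_i+b_k)}\Big)=\beta_k\langle e_k,\Psi\rangle,\\
M_{kj}&=\beta_k\int_0^u\phi_ke_j=\delta_{kj}-\beta_ke^{-b_ju}\langle e_k,Ae_j\rangle.
\end{aligned}
\end{equation}
The determinant is affine in $M_{00}$, and for $M_{00}=1$ it equals $\det[M_{kj}-M_{k0}M_{0j}]_{k,j=1}^N$. Therefore
\begin{equation}\label{twodet}
\det M=(S-1)\,\Delta(A)+\Delta(A-\Psi\otimes\Psi),
\end{equation}
where $\Delta(X)=\det[\delta_{kj}-\beta_ke^{-b_ju}\langle e_k,Xe_j\rangle]_{k,j=1}^N$ for a bounded kernel $X$.

Let $B(x,y)=\tilde f(x+y)$. By (\ref{sums}), $XB=\sum_{j=1}^N(e^{-b_ju}Xe_j)\otimes(\beta_je_j)$, so the formula for the Fredholm determinant of a finite rank kernel gives $\Delta(X)=\det(1-XB)$. Since $AB=K$ and $(\Psi\otimes\Psi)B=\Psi\otimes\Phi$, (\ref{twodet}) is (\ref{fred}).

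\medskip
\noindent\textit{General parameters.} Let $N=\max\{m,n\}$. Apply the first case with $a_i+i/\ell$ in place of $a_i$ for $1\leq i\leq m$, with $a_i=i\ell$ for $m<i\leq N$, and likewise for the $b_j$. Let $\ell\to\infty$. The weights outside $[0,m]\times[0,n]$ tend to zero and the others tend to $\omega(i,j)$. So the left side of (\ref{fred}) converges to the desired one, and so does $\mu$.

Fix a circle in the open right half-plane around $a_1,\ldots,a_m$. On it the approximating functions $R$ converge uniformly. Hence the contribution of the enclosed poles converges to the desired $f(x)$, with a bound $Ce^{-cx}$ uniform in $\ell$. At a remaining pole $i\ell$ the residue of $R$ is $\Or(\ell^{N+1})$. This pole thus contributes $\Or(\ell^{N+1}e^{-\ell(u+x)})$, which is $o(1)e^{-x}$ because $u>0$. The same holds for $\tilde f$, and Lemma~\ref{LemCont} finishes the proof.
\end{proof}

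\section{Scaling limit}\label{sect5}

From now on $G=G_{a,b}(m,n)$, so that $R(z)=(1+z/b)^n(1-z/a)^{-m}$ and $\mu=m/a+n/b$. With $\gamma=|w|+1$ define
\begin{equation}\label{defphi}
\begin{aligned}
\varphi_{w,s}(x)&=\frac1{2\pi\I}\int_{\gamma+\I\R}\dx z\,e^{z^3/3+wz^2-(s+x)z}\\
&=e^{-w^3/3}e^{w(x+s+w^2)}\Ai(x+s+w^2).
\end{aligned}
\end{equation}
The second line follows on substituting $z=\zeta-w$, since $\Ai(x)=\frac1{2\pi\I}\int_{c+\I\R}\dx\zeta\,e^{\zeta^3/3-x\zeta}$ for any $c>0$. We also set
\begin{equation}
D_w(s)=\D(s,\varphi_{w,s},\varphi_{-w,s}).
\end{equation}
The following two lemmas are proved in Section~\ref{sect6} and Appendix~\ref{AppG}, respectively.

\begin{lemma}\label{LemAsympt}
Under (\ref{regime}), $f\to\varphi_{w,s}$ and $\tilde f\to\varphi_{-w,s}$ pointwise on $\R_+$. Moreover, there is a constant $C$ such that eventually $|f(x)|+|\tilde f(x)|\leq Ce^{-x}$ for all $x\geq0$.
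\end{lemma}

\begin{lemma}\label{LemG}
For $w>0$ and $s\in\R$, $D_w(s)=F_{\rm GUE}(s+w^2)\,g(s+w^2,w)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{ThmLPP}]
Under (\ref{regime}) one has $u\to\infty$ and $u-\mu\to s$. Proposition~\ref{PropFred} and Lemmas~\ref{LemCont} and~\ref{LemAsympt} give
\begin{equation}\label{limit}
\E(u-G)_+\to D_w(s).
\end{equation}

\noindent\textit{Identification of the limit.} Exchanging $(a,m)$ with $(b,n)$ preserves the law of $G$ and turns $w$ into $-w$ in (\ref{regime}). Hence $D_w=D_{-w}$. By the integral in (\ref{defphi}), $\varphi_{w,s}(x)$ is $\Or(e^{-x})$ on $\R_+$, locally uniformly in $(w,s)\in\mathbb{C}^2$. It is also entire in $(w,s)$, and by the bounds in the proof of Lemma~\ref{LemCont} so is $D_w(s)$. Thus $g$ has an even continuous extension in $w$, Lemma~\ref{LemG} holds for all real $w$, and $F_w=D_w'$ is smooth.

\medskip
\noindent\textit{Convergence.} For $\delta>0$,
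\begin{equation}
\frac{(u-G)_+-(u-\delta-G)_+}\delta\leq\mathbf{1}_{\{G\leq u\}}\leq\frac{(u+\delta-G)_+-(u-G)_+}\delta.
\end{equation}
Take expectations and apply (\ref{limit}) at $u$ and $u\pm\delta$. All limit points of $\Pb(G\leq u)$ then lie between $(D_w(s)-D_w(s-\delta))/\delta$ and $(D_w(s+\delta)-D_w(s))/\delta$. Letting $\delta\downarrow0$ gives $\Pb(G\leq u)\to F_w(s)$.

\medskip
\noindent\textit{Total mass.} As the limit of $\Pb(G-\mu\leq s)$, $F_w$ is nondecreasing with values in $[0,1]$. Its primitive $D_w$ is nonnegative by (\ref{limit}), which forces $F_w(-\infty)=0$. As $s\to\infty$, $\varphi_{\pm w,s}(x)=\varphi_{\pm w,0}(s+x)=\Or(e^{-s-x})$. By Lemma~\ref{LemCont}, $S-s\to0$ and both determinants in (\ref{defD}) tend to $1$. So $D_w(s)/s\to1$, and $F_w(\infty)=1$.
\end{proof}

\section{Asymptotics on a circle}\label{sect6}

\begin{proof}[Proof of Lemma~\ref{LemAsympt}]
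By the exchange of $(a,m)$ with $(b,n)$ it suffices to treat $f$. Let $V(z)=e^{-uz}R(z)$. For $|z|<\min\{a,b\}$,
\begin{equation}
\ln V(z)=-uz+\sum_{k\geq1}\Big(\frac m{a^k}-\frac n{(-b)^k}\Big)\frac{z^k}k.
\end{equation}
For $k\geq4$ the bracket is at most $(m/a^3+n/b^3)\min\{a,b\}^{3-k}$ in modulus. So by (\ref{regime})
\begin{equation}\label{local}
V(z)\to e^{z^3/3+wz^2-sz}\quad\text{locally uniformly in }z\in\mathbb{C}.
\end{equation}

As the contour in (\ref{deff}) take the circle with center $a$ through $\gamma=|w|+1$,
\begin{equation}
z(y)=a-re^{-\I y/r},\qquad r=a-\gamma,\quad|y|\leq\pi r.
\end{equation}
This gives
\begin{equation}\label{circle}
f(x)=\frac1{2\pi}\int_{-\pi r}^{\pi r}\dx y\,e^{-\I y/r}\,V(z(y))\,e^{-xz(y)}.
\end{equation}
Put $d=\operatorname{Re}z-\gamma=r(1-\cos(y/r))$, so that $d\geq2y^2/(\pi^2r)$. On the circle $|a-z|$ is constant and $|b+z|^2=(b+\gamma)^2+2(a+b)d$. Hence, by $1+x\leq e^x$,
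\begin{equation}
\frac{|V(z)|}{V(\gamma)}=e^{-ud}\Big(1+\frac{2(a+b)d}{(b+\gamma)^2}\Big)^{n/2}\leq e^{-\kappa d},\qquad\kappa=u-\frac{n(a+b)}{(b+\gamma)^2}.
\end{equation}
Insert $u=m/a+n/b+\Or(1)$ and $(b+\gamma)^{-2}=b^{-2}-(2\gamma+o(1))b^{-3}$. Then
\begin{equation}
\frac\kappa a=\Big(\frac m{a^2}-\frac n{b^2}\Big)+(2\gamma+o(1))\Big(\frac n{ab^2}+\frac n{b^3}\Big)+o(1).
\end{equation}
By (\ref{regime}), $n/(ab^2)=m/a^3+o(1)$, and therefore $\kappa/a\to2w+2\gamma\geq2$. So eventually $\kappa\geq r$. Since $V(\gamma)$ is bounded by (\ref{local}) and $\operatorname{Re}z\geq1$, we obtain on the whole circle
\begin{equation}
\big|V(z(y))\,e^{-xz(y)}\big|\leq Ce^{-2y^2/\pi^2}e^{-x},\qquad x\geq0.
\end{equation}
Integration in $y$ gives the bound on $f$. For fixed $y$ one has $z(y)\to\gamma+\I y$. By (\ref{local}) and dominated convergence, (\ref{circle}) tends to (\ref{defphi}).
\end{proof}

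\appendix

\section{The scaling function: proof of Lemma~\ref{LemG}}\label{AppG}

Let $w>0$ and $q=s+w^2$. We evaluate (\ref{pieces}) for $f=\varphi_{w,s}$ and $\tilde f=\varphi_{-w,s}$. The identity $\int_\R\dx x\,e^{wx}\Ai(x)=e^{w^3/3}$, see~\cite[Section~9.10]{NIST}, and its derivative in $w$ give
\begin{equation}
\int_\R\dx x\,\varphi_{w,s}(x)=1,\qquad\int_\R\dx x\,x\,\varphi_{w,s}(x)=w^2-q=-s.
\end{equation}
By the second relation
\begin{equation}
S=-\int_{\R_-}\dx x\,x\,\varphi_{w,s}(x)=\int_{\R_-^2}\dx x\,\dx y\,\varphi_{w,s}(x+y),
\end{equation}
which is the first term of $g(q,w)$. By the first relation $\Psi(x)=\int_{\R_-}\dx z\,\varphi_{w,s}(x+z)$. Inserting the second line of (\ref{defphi}) we find
\begin{equation}
\begin{aligned}
\Psi(x)&=e^{-w^3/3}e^{w(x+q)}\,\widehat\Psi_{w,q}(x),\\
\Phi(y)&=e^{-wy}\int_0^\infty\dx\lambda\,\widehat\Psi_{w,q}(\lambda)\Ai(\lambda+y+q)=e^{-w(y+q)}\,\widehat\Phi_{w,q}(y),\\
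K(x,y)&=e^{w(x-y)}K_{\Ai,q}(x,y).
\end{aligned}
\end{equation}
The factor $e^{w(x-y)}$ is common to $K$ and $\Psi\otimes\Phi$, and it cancels in every term of (\ref{series}). Hence $\det(1-K)=F_{\rm GUE}(q)$. The functions $\widehat\Psi_{w,q}$ and $\widehat\Phi_{w,q}$ decay exponentially and so lie in $L^2(\R_+)$. The formula for a rank one perturbation gives
\begin{equation}\label{rankone}
\det(1-K+\Psi\otimes\Phi)=F_{\rm GUE}(q)\Big(1+e^{-w^3/3}\big\langle\widehat\Phi_{w,q},(1-K_{\Ai,q})^{-1}\widehat\Psi_{w,q}\big\rangle\Big).
\end{equation}
Adding $(S-1)F_{\rm GUE}(q)$ yields $D_w(s)=F_{\rm GUE}(q)\,g(q,w)$. \qed

\medskip
The value of the continuous extension at $w=0$ is equally explicit. There $K=K_{\Ai,s}$ is symmetric, $\Psi$ is bounded, and $(1-K)^{-1}\Phi=\Phi+K(1-K)^{-1}\Phi$ is integrable. Apply the rank one formula with $\Psi\mathbf{1}_{[0,\ell]}$ in place of $\Psi$, keeping $\Phi$ fixed, and let $\ell\to\infty$. The result is
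\begin{equation}
g(s,0)=D_0(s)/F_{\rm GUE}(s)=S+\big\langle(1-K_{\Ai,s})^{-1}\Phi,\Psi\big\rangle,
\end{equation}
which is the expression for $w=0$ in~\cite[Theorem~6.2]{FS06}.

\section{RSK: proof of Proposition~\ref{PropCauchy}}\label{AppRSK}

For a matrix $W=[W_{ij}]_{i,j=0}^N$ of nonnegative integers let $L(W)$ be its last passage time. The RSK correspondence is a bijection from such matrices to pairs of semistandard tableaux with a common shape $\lambda$. The contents of the tableaux are the row and column sums of $W$, and $\lambda_1=L(W)$, see~\cite[Section~2]{Jo00}. In terms of Schur polynomials,
\begin{equation}\label{rsk}
\sum_{W:\,L(W)\leq\ell}\ \prod_{i,j}(x_iy_j)^{W_{ij}}=\sum_{\lambda:\,\lambda_1\leq\ell}s_\lambda(x_0,\ldots,x_N)\,s_\lambda(y_0,\ldots,y_N).
\end{equation}
Write each Schur polynomial as a ratio of alternants. Up to a factor independent of $\ell$ the right side becomes
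\begin{equation}
\sum_{\ell+N\geq k_0>\cdots>k_N\geq0}\det\big[x_i^{k_j}\big]\det\big[y_i^{k_j}\big]=\det\Big[\sum_{k=0}^{\ell+N}(x_iy_j)^k\Big]_{i,j=0}^N,
\end{equation}
by the Cauchy--Binet formula.

For $\delta>0$ take $x_i=e^{-\delta a_i}$, $y_j=e^{-\delta b_j}$, and $W_{ij}=\lfloor\delta^{-1}\xi(i,j)/(a_i+b_j)\rfloor$. The $W_{ij}$ are independent and geometric with parameters $x_iy_j$, so (\ref{rsk}) is proportional to $\Pb(L(W)\leq\ell)$. Normalizing at $\ell=\infty$ gives
\begin{equation}
\Pb\big(L(W)\leq\ell\big)=\frac{\det\big[\delta\sum_{k=0}^{\ell+N}e^{-(a_i+b_j)\delta k}\big]_{i,j=0}^N}{\det\big[\delta\sum_{k=0}^{\infty}e^{-(a_i+b_j)\delta k}\big]_{i,j=0}^N}.
\end{equation}
Set $\ell=\lfloor u/\delta\rfloor$ and let $\delta\downarrow0$. The left side tends to $\Pb(L\leq u)$, because $0\leq L-\delta L(W)\leq(2N+1)\delta$. The entries on the right are Riemann sums for those of (\ref{cauchy}), and the limiting denominator is a nonzero Cauchy determinant. \qed

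\end{document}
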